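\documentclass[aps,prd,reprint,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Exact compilation of arbitrary logic gates on superconducting qutrits with the fewest fixed pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Qutrit processors need arbitrary single-qutrit gates that are short and cheap to calibrate. The standard decomposition takes six pulses. Optimal control takes one long pulse, but each target needs a new optimization and a new waveform with its own calibration error. In this work, we determine how many pulses are needed when the waveforms are fixed and only phases are programmed. We prove that four uses of one waveform realize every qutrit gate exactly, with phases given in closed form. The waveform can be a resonant spin-1 $\pi/2$ pulse or a Fourier pulse, and the Fourier case settles an open problem of Yu \textit{et al.} We prove that no fixed sequence of three pulses is universal, whatever the pulses are. With a library of five waveforms, we reduce the count to three pulses per gate, which is the minimum for any finite library. We also show that the waveform need not be fine-tuned: five uses of \textit{any} known unitary within distance $1/20$ of the spin-1 pulse realize every gate exactly, while four uses can fail. In every odd dimension $d$, one waveform used $d+1$ times suffices, against a lower bound of $d$. All results are analytical and concern closed-system dynamics.
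\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
The third level of a transmon is now used routinely for computation and simulation \cite{morvan,goss}. Circuits on such qutrits call for many different single-qutrit gates. Each pulse in these gates consumes coherence time, and each distinct waveform has to be calibrated. Diagonal gates are the exception, since they can be applied by updating phases in software \cite{mckay}.

The usual compiler combines these phase updates with six $\pi/2$ pulses on the $0-1$ and $1-2$ transitions \cite{morvan,goss}. Cho \textit{et al.} \cite{cho} replaced this sequence by one 220\,ns optimal control pulse. They showed that a single calibration of an amplitude scale $\gamma$ and a spectral weight $\sigma$ serves 300 random gates, with an average measured fidelity of $97.9\,\%$. Their method needs up to about 15\,s of optimization per gate, and its success is established on sampled targets. The shared calibration is also only approximate: the best $\sigma$ was $1.8$ for their reference gate and $1.87$ for another gate. Schemes with gate-dependent tone amplitudes \cite{vitanov,iliat} likewise play a different waveform for each target.

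Later work has moved toward repeating one multi-tone waveform. Champion \textit{et al.} \cite{champion} interleaved spin rotations with phase gates and found the phases numerically. Yu \textit{et al.} \cite{yu} realized a 35\,ns qutrit Fourier (Hadamard) gate and proposed that four of them reach all of $SU(3)$. They tested 1000 random targets and left the proof as an open problem.

The same question arises for optical interferometers with $d$ modes. Numerical studies suggest that $d$ or $d+1$ fixed mixers suffice \cite{saygin,pereira}. For $d=3$, the factorizations of Refs.~\cite{idel,bell} give four fixed gates, but of different kinds. For one repeated mixer, the best general bound we know is $2d+4$ Fourier gates for even $d$ \cite{girouard}. \'Alvarez-Vizoso and Barral \cite{alvarez} lowered this to six for $d=4$. They also showed that $d$ mixers fail for almost every choice of mixers and for the four-mode Fourier gate, and they stressed that sampling targets does not establish universality. Their result leaves specially chosen mixers open. Such choices matter, since for a qubit two $\pi/2$ pulses are universal although two generic pulses are not.

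In this work, we find the minimal pulse count for a qutrit in three settings: one fixed sequence, a finite library of waveforms, and a spin-1 pulse with an arbitrary small coherent error. The minima are four, three, and five, respectively. Each holds for every target gate, with no approximation in the compilation. Table~\ref{tab:summary} compares these results with earlier schemes.

\begin{table}[h]
\caption{Cost of an arbitrary qutrit gate. $R$ is the spin-1 $\pi/2$ pulse and $F$ is the Fourier pulse.}
\begin{tabular}{l c c l}
\hline
Scheme & Waveforms & Pulses per gate & Status\\ \hline
Optimal control \cite{cho} & one per gate & 1 (220\,ns) & tested on sampled gates\\
Subspace $\pi/2$ pulses \cite{morvan} & 2 & 6 & proved\\
Repeated $F$ \cite{yu} & 1 & 4 & tested on sampled gates\\
Repeated $R$ or $F$ (Theorems \ref{thm:four}, \ref{thm:lower}) & 1 & 4 & proved, minimal for a fixed sequence\\
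Library (Theorem \ref{thm:three}) & 5 & 3 & proved, minimal for a finite library\\
Miscalibrated $R$ (Theorem \ref{thm:five}) & 1 & 5 & proved, minimal near $R$\\
\hline
\end{tabular}
\label{tab:summary}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Method}
We use the rotating-frame transmon model of Ref.~\cite{cho}, restricted to three levels:
\begin{equation}
H=\tfrac{\alpha}{2}\,a^\dag a^\dag aa+u(t)\,a+\bar u(t)\,a^\dag ,
\label{eq:ham}
\end{equation}
where $\alpha$ is the anharmonicity, $a$ is the lowering operator, and $u=p+iq$ is the waveform. A fixed waveform produces a fixed unitary $G$, which we call a pulse.

Let $\cD$ be the group of diagonal unitaries. No further waveform is needed to apply its elements. Changing $u$ to $e^{-i\varphi}u$ conjugates $G$ by $e^{i\varphi a^\dag a}$, so the gate $e^{i\varphi a^\dag a}$ amounts to a shift of all later carrier phases. An idle time $\tau$ applies $\diag(1,1,e^{-i\alpha\tau})$. Together these give all of $\cD$ up to a global phase, with $\tau<2\pi/|\alpha|$, which is 4.8\,ns for the qutrit of Ref.~\cite{cho}. This is exact for Eq.~(\ref{eq:ham}), including off-resonant driving. When each tone acts on only one transition, shifting the two tone phases does the same with no idle time.

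The gates reachable with the pulses $G_1,\dots,G_m$ form the compact set
\begin{equation}
\cS(G_1,\dots,G_m)=\cD G_1\cD G_2\cdots\cD G_m\cD .
\end{equation}
We write $\cS_m(G)$ when all $m$ pulses equal $G$, and we call a sequence universal if this set is $U(3)$. After the global phases are merged, the set is a smooth image of a torus of dimension $2m+3$. Since $\dim U(3)=9$, it has measure zero for $m\le2$.

Write $V\sim G$ if $V\in\cD G\cD$. Then $U\in\cS(G_1,\dots,G_m)$ if and only if there are unitaries $\Phi_k$ with
\begin{equation}
\Phi_0=I,\qquad \Phi_m=U,\qquad \Phi_{k-1}^\dag\Phi_k\sim G_k\quad(k=1,\dots,m).
\label{eq:frames}
\end{equation}
We regard $\Phi_k$ as an orthonormal frame with columns $(b_0,n_k,b_2)$. The \textit{imbalance} of a unit vector $x\perp n_k$ in this frame is $|\ip{b_0}{x}|^2-|\ip{b_2}{x}|^2$. Our approach is to choose the middle columns $n_k$ first and to complete the frames afterward. Two lemmas make this possible.

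\begin{lemma}\label{lem:inv}
For $V\in U(3)$ with $w=V_{01}V_{21}V_{10}V_{12}\ne0$, define
\begin{equation}
\nu_c=\frac{|V_{01}|^2-|V_{21}|^2}{1-|V_{11}|^2},\qquad
\nu_r=\frac{|V_{10}|^2-|V_{12}|^2}{1-|V_{11}|^2},\qquad
\zeta=V_{11}\,\frac{|w|}{w}\,\det V .
\label{eq:inv}
\end{equation}
Two such matrices satisfy $V\sim V'$ if and only if they have the same $(\nu_c,\nu_r,\zeta)$. The diagonal factors relating them can be chosen as explicit continuous functions of $V$ and $V'$.
\end{lemma}
\begin{proof}
Direct substitution shows that rephasing rows and columns leaves the three numbers unchanged. Conversely, rephase rows $0,2$ and columns $0,2$ so that the four entries in $w$ are positive. Next multiply by $\diag(\lambda,1,\lambda)$ on the left and $\diag(1,\bar\lambda,1)$ on the right, with $|\lambda|=1$. This preserves the four entries and multiplies the determinant by $\lambda$, so we can set the determinant to one. The central entry is now $\zeta$. Two matrices $V,V'$ in this normal form with equal invariants therefore share their middle row and middle column. Hence $V'^\dag V$ fixes the independent vectors $\ket1$ and $V^\dag\ket1$. It is unitary with determinant one, so it is the identity.
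\end{proof}

In particular, let $G_{11}=0$ and let $G$ have invariants $\nu_c,\nu_r\in(-1,1)$. Then $\Phi_{k-1}^\dag\Phi_k\sim G$ if and only if
\begin{equation}
n_{k-1}\perp n_k,\qquad n_k\text{ has imbalance }\nu_c\text{ in }\Phi_{k-1},\qquad n_{k-1}\text{ has imbalance }\nu_r\text{ in }\Phi_k .
\label{eq:link}
\end{equation}
For unit vectors we use the angle $\angle(x,y)=\arccos|\ip{x}{y}|$, which is a metric on rays.

\begin{lemma}\label{lem:frame}
Let $n,x,y\in\mathbb{C}^3$ be unit vectors with $x,y\perp n$.
(a) There is a frame with middle column $n$ in which $x$ and $y$ both have imbalance zero.
(b) Suppose $|\nu|,|\nu'|\le\sin\mu$ and $0\le\mu<\angle(x,y)<90^\circ-\mu$. Then there is a frame with middle column $n$, depending continuously on $(n,x,y)$, in which $x$ and $y$ have imbalances $\nu$ and $\nu'$.
\end{lemma}
\begin{proof}
(a) Up to a phase, $y=\cos\vartheta\,x+\sin\vartheta\,x'$ with $\vartheta$ real and a unit vector $x'\perp x,n$. Take $b_{0,2}=(x\pm ix')/\sqrt2$.

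(b) On the Bloch sphere of the plane $n^\perp$, the vectors $\mathbf x$ and $\mathbf y$ make an angle $\theta=2\angle(x,y)$, so $|\cos\theta|<\cos2\mu$. We need a unit Bloch vector $\mathbf b$ for $b_0$ with $\mathbf b\cdot\mathbf x=\nu$ and $\mathbf b\cdot\mathbf y=\nu'$. The solution $\mathbf b_\parallel$ of these two equations in the span of $\mathbf x,\mathbf y$ obeys
\[
|\mathbf b_\parallel|^2=\frac{\nu^2+\nu'^2-2\nu\nu'\cos\theta}{\sin^2\theta}\le\frac{2\sin^2\mu}{1-|\cos\theta|}<1 .
\]
Add the positive multiple of $\mathbf x\times\mathbf y$ that makes the sum a unit vector. Fix the phases of $b_0$ and $b_2$ by making their nonzero overlaps with $y$ positive. These steps are continuous and do not depend on a choice of basis in $n^\perp$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Result}
Our two reference pulses are
\begin{equation}
R=\frac12\begin{pmatrix}1&-\sqrt2&1\\ \sqrt2&0&-\sqrt2\\ 1&\sqrt2&1\end{pmatrix},\qquad
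F=\frac1{\sqrt3}\begin{pmatrix}1&1&1\\1&\omega&\omega^2\\1&\omega^2&\omega\end{pmatrix},
\end{equation}
with $\omega=e^{2\pi i/3}$. The spin-1 rotation $R=e^{-i\pi J_y/2}$ results from driving both transitions resonantly at equal Rabi rates. Both pulses have been realized on transmons \cite{champion,yu}.

\begin{theorem}\label{thm:four}
$\cS_4(R)=\cS_4(F)=U(3)$. For $R$, the diagonal gates follow from the target by arithmetic and square roots. For $F$, they are also expressible in radicals.
\end{theorem}
\begin{proof}[Proof for $R$]
All three invariants of $R$ vanish. Given $U$, let $s=(\ket0+\ket2)/\sqrt2$ and set
\begin{equation}
n_0=\ket1,\qquad n_1=s,\qquad n_2\perp s,\,Us,\qquad n_3=Us,\qquad n_4=U\ket1 .
\label{eq:chain}
\end{equation}
Consecutive vectors are orthogonal. The vector $n_1$ has imbalance zero in $\Phi_0=I$, and $n_3$ has imbalance zero in $\Phi_4=U$. For $k=1,2,3$, Lemma~\ref{lem:frame}(a) gives a frame $\Phi_k$ with middle column $n_k$ in which both $n_{k\pm1}$ have imbalance zero. Equation~(\ref{eq:link}) then holds for all four links, and Lemma~\ref{lem:inv} supplies the diagonal gates.
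\end{proof}

\begin{proof}[Proof for $F$]
Let $Z=\diag(1,\omega,\omega^2)$ and take indices modulo 3. We first characterize the gates reached by two pulses:
\begin{equation}
V\in\cS_2(F)\iff \tr(ZVZ^\dag V^\dag)=\sum_{j,k}\omega^{j-k}|V_{jk}|^2=0 .
\label{eq:two}
\end{equation}
A trace of this kind was used as a necessary condition for four modes in Ref.~\cite{alvarez}. For three levels it is also sufficient, as we now show.

The matrices $FDF$ with $D\in\cD$ are exactly the unitaries whose entries depend only on $j+k$. Since $|V_{jk}|^2$ is doubly stochastic, its only possible nonconstant Fourier components are $\omega^{\pm(j+k)}$ and $\omega^{\pm(j-k)}$. The trace therefore vanishes if and only if $|V_{jk}|=r_{j+k}$ for some $r_0,r_1,r_2$. This proves the forward implication.

For the converse, the numbers $t_k=V_{0k}\bar V_{1k}$ sum to zero and have moduli $r_kr_{k+1}$. If one $r_k$ vanishes, then two of the $t_k$ vanish, and so does the third. In that case $V$ is equivalent to the permutation matrix $(r_{j+k})$. Otherwise choose a phase $\lambda$ with $\lambda^3t_0t_1t_2>0$. We can then solve $c_k\bar c_{k+1}=\lambda t_k$ with $|c_k|=r_k$. The matrix $(c_{j+k})$ is unitary because $\sum_kt_k=0$. Rephase the columns of $V$ so that row 0 becomes $(c_k)$. Row 1 becomes $\lambda(c_{k+1})$, and row 2 is fixed up to a phase by orthogonality. Thus $V\sim(c_{j+k})$, which proves Eq.~(\ref{eq:two}).

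Next, $U\in\cS_3(F)$ if and only if $F^\dag DU\in\cS_2(F)$ for some $D=\diag(d_0,d_1,d_2)\in\cD$. Using $FZF^\dag=\sum_j\ket j\bra{j+1}$, Eq.~(\ref{eq:two}) turns this condition into
\begin{equation}
\sum_j d_{j+1}\bar d_j\,M_{j+1,j}=0,\qquad M=UZ^\dag U^\dag .
\end{equation}
The three phases $d_{j+1}\bar d_j$ are arbitrary apart from having product one. That constraint can always be met by rotating all three terms together. Hence
\begin{equation}
U\in\cS_3(F)\iff\text{none of the three lengths }\ell_j(U)=|M_{j+1,j}|\text{ exceeds the sum of the other two.}
\label{eq:triangle}
\end{equation}

Finally, take any $U$ and a path $D_t$ in $\cD$ from $D_0=I$ to $D_1=Z$, and put $U_t=F^\dag D_tU$. It suffices to find $t$ with $U_t\in\cS_3(F)$. Since $U_1=(F^\dag ZF)U_0$ and $F^\dag ZF$ is a cyclic shift, $\ell_j(U_1)=\ell_{j-1}(U_0)$. If $U_0$ fails Eq.~(\ref{eq:triangle}), one length is strictly the largest at $t=0$, and a different one is at $t=1$. At some intermediate $t$ the two largest lengths are equal, and Eq.~(\ref{eq:triangle}) holds there.

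To locate this point, let the path turn first the phase of level 1 and then that of level 2. On each leg, $\ell_j^2-\ell_k^2$ is a trigonometric polynomial of degree at most two in that phase. The first tie is therefore a root of a polynomial of degree at most four. The remaining phases come from closing triangles and taking cube roots.
\end{proof}

Three pulses already provide nine parameters, so counting alone does not show that the fourth is needed. The next theorem, proved in Appendix~\ref{app:lower}, shows that it is needed for every choice of pulses.

\begin{theorem}\label{thm:lower}
For all $A,B,C\in U(3)$, the set $\cS(A,B,C)$ omits a nonempty open subset of $U(3)$.
\end{theorem}

Shorter sequences have measure zero. Thus any single waveform, used at most three times, misses a set of gates of positive Haar measure, and no pulse shaping can improve the count in Theorem~\ref{thm:four}.

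The obstruction disappears if the target may select its pulses from a small library. Let $\Pi_a$ exchange the levels $a$ and $1$, with $\Pi_1=I$. Our library consists of the five pulses
\begin{equation}
R,\qquad \Pi_0R,\qquad \Pi_2R,\qquad R\,\Pi_0,\qquad R\,\Pi_2 .
\label{eq:library}
\end{equation}

\begin{theorem}\label{thm:three}
Every $U\in U(3)$ lies in $\cS(\Pi_aR,\,R,\,R\,\Pi_b)$ for some $a,b\in\{0,1,2\}$, with diagonal gates given in closed form. No finite library reaches every gate with at most two pulses.
\end{theorem}
\begin{proof}
The second claim holds because a finite union of sets of measure zero has measure zero. For the first, we need $\Pi_aU\Pi_b\in\cS_3(R)$. Let $i,i'$ be the levels other than $a$, and $j,j'$ the levels other than $b$. Suppose that $\bra xU\ket y=0$ for some
\[
x=(\ket i+e^{i\chi}\ket{i'})/\sqrt2,\qquad y=(\ket j+e^{i\varphi}\ket{j'})/\sqrt2 .
\]
Then $\ket1,\ \Pi_ax,\ \Pi_aUy,\ \Pi_aU\ket b$ is a chain of consecutively orthogonal vectors. It gives $\Pi_aU\Pi_b\in\cS_3(R)$ by the argument following Eq.~(\ref{eq:chain}).

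A suitable $\chi$ exists when $|(Uy)_i|=|(Uy)_{i'}|$. With $P_{kl}=|U_{kl}|^2$ and $z_k=\bar U_{kj}U_{kj'}$, this reads $2\,\mathrm{Re}[e^{i\varphi}(z_i-z_{i'})]=P_{ib}-P_{i'b}$. It can be solved for $\varphi$ when
\begin{equation}
\Delta_{ab}=4|z_i-z_{i'}|^2-(P_{ib}-P_{i'b})^2\ge0 .
\end{equation}
We show that at least one of these nine numbers is nonnegative.

Orthogonality of columns gives $\sum_kz_k=0$, so $|z_i-z_{i'}|^2=2|z_i|^2+2|z_{i'}|^2-|z_a|^2$, where $|z_k|^2=P_{kj}P_{kj'}$. Put $Q=\sum_{k,l}P_{kl}^2$. Summing, and using that $P$ is doubly stochastic,
\begin{equation}
\sum_{a,b}\Delta_{ab}=6(3-Q)-(3Q-3)=21-9Q .
\end{equation}
This settles the case $Q\le7/3$.

Let $Q>7/3$. By Birkhoff's theorem, $P$ is a convex combination of permutation matrices. Hence $Q$ is an average of the sums $\sum_kP_{k\pi(k)}$, and one of these exceeds $7/3$. Permuting columns only permutes the $\Delta_{ab}$, so we may assume $\tr P>7/3$. Let $\epsilon=P_{ii'}$ be the largest off-diagonal entry. The off-diagonal parts of row $i$ and of column $i$ have equal sums, so $2\epsilon\le3-\tr P<2/3$. Take $a=b$ to be the third level. Then $|z_i|^2\ge(1-2\epsilon)\epsilon$, $|z_a|^2\le\epsilon^2$, and $|P_{ia}-P_{i'a}|\le\epsilon$. Therefore $\Delta_{aa}\ge\epsilon(8-21\epsilon)\ge0$.
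\end{proof}

So far the pulses were ideal. On hardware, amplitude errors, detunings, Stark shifts, and line distortion turn $R$ into a nearby unitary $G$. Because only one waveform is played, $G$ can be measured once and given to the compiler. Knowing $G$ is not sufficient in itself, since coherent errors can make some targets unreachable even for a qubit \cite{wang}. Extra elements are a known remedy in two-mode optics \cite{miller,hamerly}. For a whole qutrit gate, one extra pulse is enough.

\begin{theorem}\label{thm:five}
Let $G\in U(3)$ satisfy
\begin{equation}
|G_{11}|\le\tfrac1{20},\qquad|\nu_c|\le\tfrac1{10},\qquad|\nu_r|\le\tfrac1{10}.
\label{eq:window}
\end{equation}
Then $\cS_5(G)=U(3)$. These conditions hold whenever $\|G-R\|\le1/20$ in operator norm. On the other hand, there are pulses $G$ arbitrarily close to $R$ for which some gates cannot be reached with four or fewer uses.
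\end{theorem}

The proof is given in Appendix~\ref{app:robust}. To see the size of this window, let the two resonant tones have $g_1$ and $g_2$ times their ideal amplitudes. If each acts only on its own transition,
\begin{equation}
G_{11}=\cos\!\Big(\frac\pi2\sqrt{\frac{g_1^2+g_2^2}{2}}\,\Big),\qquad \nu_c=\nu_r=\frac{g_1^2-g_2^2}{g_1^2+g_2^2}.
\end{equation}
For $|g_1-1|\le1\,\%$ and $|g_2/g_1-1|\le4\,\%$, this gives $|G_{11}|<0.048$ and $|\nu_{c,r}|<0.041$. The window thus accommodates, at the same time, errors as large as the two-week amplitude drift and the variation of $\sigma$ reported in Ref.~\cite{cho}.

The use of one waveform also extends to more levels. In Appendix~\ref{app:qudit} we give, for every odd $d$, an explicit pulse of which $d+1$ uses reach all of $U(d)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Discussion}
Reference~\cite{cho} found experimentally that one calibration transfers approximately between sampled gates. In our single-waveform schemes the transfer is exact and covers all gates, because they all play the same pulse. If the compiler uses an estimate $\hat G$ that satisfies Eq.~(\ref{eq:window}), replacing the five pulses one at a time bounds the error of every gate by $5\|G-\hat G\|$. The coherent error is then set by how well the pulse is known, and not by how close it is to its design.

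Pulse counts do not by themselves determine durations. Four of the published 35\,ns Fourier pulses \cite{yu} take 140\,ns, and four of the published 48\,ns spin-1 pulses \cite{champion} take 192\,ns, apart from any idle times. Both are below the 220\,ns of Ref.~\cite{cho}, but these numbers come from different devices. The four additional pulses in Eq.~(\ref{eq:library}) would each have to be synthesized once, for instance by optimal control, and may be longer than $R$. We do not claim time optimality.

We have performed no experiment or simulation, and we claim no measured fidelity. The theorems assume that a pulse is a reproducible unitary on three levels. Leakage, decoherence, memory between pulses, and drift after characterization are not corrected. Unlike Theorems~\ref{thm:four} and \ref{thm:three}, Theorem~\ref{thm:five} gives no closed form. It guarantees a solution of an explicit fixed-point equation, which must still be solved numerically.

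Several questions remain. We do not know whether fewer than five waveforms allow three pulses per gate, or whether four uses suffice throughout a neighborhood of some pulse other than $R$. The constants in Eq.~(\ref{eq:window}) are not optimized. It would also be useful to extend Theorem~\ref{thm:lower} to $d>3$, which would make the count in Appendix~\ref{app:qudit} minimal.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
We have shown that every qutrit gate can be compiled in closed form into four copies of one pulse, or into three pulses from a library of five, and that both counts are minimal. Five copies of a miscalibrated spin-1 pulse remain exactly universal. Applications that change their gates at every step, such as variational algorithms and randomized protocols, can therefore run on one characterized waveform per qutrit, with no further pulse optimization.

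\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Nonuniversality of three fixed pulses}
\label{app:lower}
The proof of Theorem~\ref{thm:lower} uses the fact that the populations of a qutrit state in two bases usually leave only finitely many states.

\begin{lemma}\label{lem:rigid}
Let $B\in U(3)$ have at most one zero entry, and let $r,s$ be unit vectors with positive entries. Suppose that infinitely many rays $x$ satisfy $|x_l|=r_l$ and $|(Bx)_k|=s_k$ for all $k,l$. Then $B$ has a zero entry $B_{kl}$, and for this entry $r_l^2+s_k^2=1$.
\end{lemma}
\begin{proof}
Consider all complex matrices $\rho$, not necessarily Hermitian, with
\[
\operatorname{rank}\rho\le1,\qquad\rho_{ll}=r_l^2,\qquad(B\rho B^\dag)_{kk}=s_k^2\qquad\text{for all }k,l .
\]
They form a complex affine algebraic set. It is infinite, since it contains each $xx^\dag$. A bounded complex affine algebraic set is finite, so this one is unbounded. Along a suitable unbounded sequence, $\rho/\|\rho\|$ converges to a rank-one matrix $\xi\eta^\dag$ with $\xi_l\bar\eta_l=0$ and $(B\xi)_k\overline{(B\eta)_k}=0$ for all $k,l$. The nonzero vectors $\xi,\eta\in\mathbb{C}^3$ have disjoint supports, so one of them, say $\xi$, is a multiple of some $\ket l$. Choosing $k$ with $(B\eta)_k\ne0$ gives $B_{kl}=0$.

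The vectors $e=\ket l$ and $f=B^\dag\ket k$ are therefore orthogonal. Complete them to an orthonormal basis $(e,f,h)$. In this basis every solution $x$ has coordinates of moduli $r_l$, $s_k$, and $(1-r_l^2-s_k^2)^{1/2}$. Suppose that the last is nonzero. For $l'\ne l$, the vector $\ket{l'}$ lies in the span of $f$ and $h$, and both of its components are nonzero because $0<|B_{kl'}|<1$. The condition $|x_{l'}|=r_{l'}$ thus leaves at most two values for the relative phase of the $f$ and $h$ coordinates of $x$. In the same way, $|(Bx)_{k'}|=s_{k'}$ with $k'\ne k$ leaves at most two values for the relative phase of the $e$ and $h$ coordinates. There are then at most four rays, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The set $\cS(A,B,C)$ is closed, so it suffices to show that it is not $U(3)$. Assume that it is.

First, each pulse has at most one zero entry. A $3\times3$ unitary with two zeros in one row or column has an entry of modulus one. If two zeros lie in different rows and columns, orthogonality of those rows forces a second zero in one of them, with the same conclusion. An entry of modulus one lets the phase of one level pass through the pulse. This removes one of the nine parameters, so $\cS(A,B,C)$ would have measure zero.

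Hence $A$ has two rows $i_1,i_2$ without zeros, and $C$ has two columns $j_1,j_2$ without zeros. Let $(i,j)$ be $(i_1,j_1)$ or $(i_2,j_2)$. The gates with $|U_{ij}|=1$ contain an arbitrary $2\times2$ unitary block, so they fall into infinitely many classes under $\sim$. Each class contains some $AD_1BD_2C$, for which
\[
D_1Bx\propto A^\dag\ket i,\qquad x=D_2C\ket j .
\]
Since $C\ket j$ and $A^\dag\ket i$ have no zero entries, the ray of $x$ determines $D_2$ and $D_1$ up to scalars, and so determines the class. Thus infinitely many rays satisfy $|x_l|=|C_{lj}|$ and $|(Bx)_k|=|A_{ik}|$ for all $k,l$.

By Lemma~\ref{lem:rigid}, $B$ has a zero $B_{kl}$, which is unique, and
\[
|C_{lj_1}|^2+|A_{i_1k}|^2=1,\qquad|C_{lj_2}|^2+|A_{i_2k}|^2=1 .
\]
Add these equations. Since $C^\dag\ket l$ and $A\ket k$ are unit vectors, their supports must be exactly $\{j_1,j_2\}$ and $\{i_1,i_2\}$.

Now choose a permutation matrix $\Pi$ that sends exactly one of $j_1,j_2$ into $\{i_1,i_2\}$. By assumption $\Pi=D_0AD_1BD_2CD_3$, so
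\[
\bra kA^\dag D_0^\dag\,\Pi\,D_3^\dag C^\dag\ket l=(D_1BD_2)_{kl}=0 .
\]
The left side is an inner product of two vectors whose supports share exactly one index. It is therefore nonzero, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exact compensation of coherent errors}
\label{app:robust}
We prove Theorem~\ref{thm:five}. We first split $G$ into a pulse with zero central entry and a small rotation. We then compile that pulse continuously on a ball around the target, and remove the rotation by a fixed-point argument. Throughout, $\mu=\arcsin(1/10)<5.8^\circ$ and $\beta=14.4^\circ>5\arcsin(1/20)$.

\textit{Step 1: splitting the pulse.}
Write $g=G^\dag\ket1=\sin\delta\;o+\cos\delta\;r$, where $\sin\delta=|G_{11}|$, the vector $o$ equals $\ket1$ up to a phase, and $r\perp\ket1$ is a unit vector. Let $E$ be the rotation by $\delta$ in the plane of $o$ and $r$ that takes $g$ to $r$, and put $G_0=GE^\dag$. Then
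\[
G_0^\dag\ket1=r,\qquad G_0\,o=G\,\frac{o-\sin\delta\;g}{\cos\delta}=\frac{Go-\sin\delta\,\ket1}{\cos\delta}.
\]
So $G=G_0E$, where $(G_0)_{11}=0$, the pulse $G_0$ has the same $\nu_c,\nu_r$ as $G$, and $\|\log E\|=\delta<\beta/5$.

Fix a target $U$. By Eq.~(\ref{eq:link}) and Lemma~\ref{lem:frame}(b), a gate $U'$ lies in $\cS_5(G_0)$ if there are consecutively orthogonal unit vectors $n_0=\ket1,n_1,\dots,n_5=U'\ket1$ such that
\begin{itemize}
\item[(i)] $n_1$ has imbalance $\nu_c$ in the frame $I$, and $n_4$ has imbalance $\nu_r$ in the frame $U'$;
\item[(ii)] $\mu<\angle(n_{k-1},n_{k+1})<90^\circ-\mu$ for $k=1,\dots,4$.
\end{itemize}

\textit{Step 2: a chain for $U'=U$.}
Write $n_1=x$ and $n_4=Uy$, with $x,y$ supported on the levels $0,2$. Condition (i) fixes their squared moduli, which lie in $[0.45,0.55]$, and leaves their phases free. Let $N$ be the block of $U$ on these two levels. Its rows have norm at most one, and $\sum_{i,j}|N_{ij}|^2=1+|U_{11}|^2\ge1$.

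The average of $|\bra xU\ket y|^2$ over the phases is $\sum_{i,j}|x_i|^2|N_{ij}|^2|y_j|^2\ge0.45^2$. The maximum overlap is therefore at least $0.45$. For fixed $y$, the minimum over the phases of $x$ is $|t_0-t_2|$, where $t_i=|x_i||(Ny)_i|$. Either this vanishes for some $y$, or the same $t_i$ is the larger one for every $y$. The average of $t_i^2$ is at most $0.55^2$, so in both cases the minimum overlap is at most $0.55$. By continuity we can choose the phases so that
\[
\kappa=\ip{n_1}{n_4}\in[0.45,0.55].
\]

Put $c=\sqrt{1-\kappa^2}$, $f_1=(n_4-\kappa n_1)/c$, and $f_4=(n_1-\kappa n_4)/c$, so that $\ip{f_1}{f_4}=-\kappa$. Let $e$ be a unit vector orthogonal to $n_1$ and $n_4$. For either sign, the vectors
\begin{equation}
n_2^\pm=\frac{f_1\pm\kappa e}{\sqrt{1+\kappa^2}},\qquad n_3^\pm=\frac{f_4\pm e}{\sqrt2}
\end{equation}
satisfy $n_1\perp n_2^\pm\perp n_3^\pm\perp n_4$. The vector $n_5$ lies in the span of $f_4$ and $e$. Choose the phase of $e$ so that $\mathrm{Re}[\ip{n_5}{f_4}\ip{e}{n_5}]=0$. Then
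\begin{equation}
\begin{aligned}
\angle(n_3^\pm,n_5)&=45^\circ, &
\angle(n_1,n_3^\pm)&=\arccos\frac{c}{\sqrt2}\in[50^\circ,54^\circ],\\
\angle(n_2^\pm,n_4)&=\arccos\frac{c}{\sqrt{1+\kappa^2}}\in[35^\circ,43^\circ],\quad &
\angle(n_2^+,n_2^-)&=\arccos\frac{1-\kappa^2}{1+\kappa^2}\in[48^\circ,58^\circ].
\end{aligned}
\label{eq:angles}
\end{equation}
In the plane $n_1^\perp$, a choice of $n_2$ violates (ii) at $k=1$ only if it lies within $\mu$ of $n_0$ or of the ray orthogonal to $n_0$. Two such vectors make an angle of at most $2\mu$ or at least $90^\circ-2\mu$. By Eq.~(\ref{eq:angles}), at least one sign therefore satisfies (ii) at $k=1$. We fix that sign and drop it from the notation.

\textit{Step 3: a continuous family of chains.}
Let $\mathcal B=\{WU: W\in U(3),\ \|\log W\|\le\beta\}$, which is homeomorphic to a closed ball. Each such $W$ moves every ray by at most $\beta$. For $U'=WU$, keep $n_0,n_1,n_2$ and set $n_4'=Wn_4$ and $n_5'=Wn_5$. Condition (i) is preserved, and $\angle(n_2,n_4')\in(20^\circ,58^\circ)$. Let $n_3'$ be the normalized complex conjugate of the cross product $n_2\times n_4'$. It is orthogonal to both factors and continuous in $W$.

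We bound the motion of this normal vector as follows. Let $\angle(v,v_1)=\theta\ge35^\circ$ and $\angle(v_1,v_2)\le\beta$, and let $m_j$ be the unit normal to $v$ and $v_j$. The component of $v_1$ in the plane $v^\perp$ has length $\sin\theta$ and is orthogonal to $m_1$. Hence
\[
\sin\angle(m_1,m_2)=\frac{|\ip{m_2}{v_1}|}{\sin\theta}\le\frac{\sin14.4^\circ}{\sin35^\circ}<\sin26^\circ .
\]
Taking $(v,v_1,v_2)=(n_2,n_4,Wn_4)$ gives $\angle(n_3,n_3')<26^\circ$. Taking $(v,v_1,v_2)=(Wn_4,Wn_2,n_2)$ gives $\angle(Wn_3,n_3')<26^\circ$. With Eq.~(\ref{eq:angles}),
\[
\angle(n_1,n_3')\in(24^\circ,80^\circ),\qquad\angle(n_3',n_5')\in(19^\circ,71^\circ).
\]
So (ii) holds on all of $\mathcal B$. By the continuity in Lemmas~\ref{lem:inv} and \ref{lem:frame}(b), there are continuous maps $D_k:\mathcal B\to\cD$ with $U'=D_0G_0D_1\cdots G_0D_5$.

\textit{Step 4: the fixed point.}
Use these diagonal gates with the true pulse $G=G_0E$. Moving each $E$ to the left gives
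\begin{equation}
D_0GD_1\cdots GD_5=\mathcal E(U')\,U',
\end{equation}
where $\mathcal E(U')$ is a product of five conjugates of $E$ and is continuous in $U'$. For a unitary $W$, the norm $\|\log W\|$ is the largest arc between $v$ and $Wv$ on the real unit sphere of $\mathbb{C}^3$. It is therefore subadditive under products, and $\|\log\mathcal E(U')\|\le5\delta<\beta$. The continuous map $U'\mapsto\mathcal E(U')^{-1}U$ thus sends $\mathcal B$ into itself. By Brouwer's theorem it has a fixed point, where $D_0GD_1\cdots GD_5=U$. Hence $\cS_5(G)=U(3)$.

\textit{Step 5: the operator-norm ball.}
If $\|G-R\|\le1/20$, then $|G_{11}|\le1/20$. The vector $(G_{01},G_{21})$ lies within distance $1/20$ of a unit vector of imbalance zero, and hence within angle $\arcsin(1/20)$ of it. So $|\nu_c|\le\sin(2\arcsin\frac1{20})<1/10$. The same holds for $\nu_r$.

\textit{Step 6: four pulses can fail.}
Let $G$ be $R$ multiplied on the right by a small nonzero real rotation of the levels $0$ and $2$. Then $G_{11}=0$ and $\nu_c=0\ne\nu_r$. We apply Eq.~(\ref{eq:link}) with the target $I$.

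With four pulses, $n_1$ and $n_3$ lie in $n_0^\perp$ and have different imbalances in the frame $I$. They therefore span $n_0^\perp$, which forces $n_2\propto n_0$. But $n_0$ and $n_2$ must have different imbalances in $\Phi_1$, which is impossible. With three pulses, $n_1$ and $n_2$ are orthogonal vectors in $n_0^\perp$, which forces $\nu_r=-\nu_c$. This is also impossible. The closed set $\cS_3(G)\cup\cS_4(G)$ therefore misses a neighborhood of $I$, and shorter sequences cover only a part of it of measure zero. This completes the proof of Theorem~\ref{thm:five}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Arbitrary gates in higher dimensions}
\label{app:qudit}
Let $d\ge3$ be odd, and let $\cD$ and $\cS_m$ now refer to $d$ levels. Consider the two partitions
\[
\mathcal P_1=\{0,1\},\{2,3\},\dots,\{d-1\},\qquad\mathcal P_2=\{0\},\{1,2\},\dots,\{d-2,d-1\}.
\]
Let $h$ act as the $2\times2$ Hadamard matrix on each pair of $\mathcal P_1$ and as $1$ on the last level. Let $J$ be the reversal $\ket k\mapsto\ket{d-1-k}$, which exchanges the partitions.

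\begin{theorem}
The pulse $G_d=hJh$ satisfies $\cS_{d+1}(G_d)=U(d)$. No sequence of fewer than $d$ fixed pulses is universal.
\end{theorem}

The proof uses the rectangular decomposition of Clements \textit{et al.} \cite{clements}. It states that every $U\in U(d)$ is a product of $d$ unitaries that are block diagonal for $\mathcal P_1$ and $\mathcal P_2$ alternately, in an order independent of $U$. The absorption of phases into neighboring layers is due to Bell and Walmsley \cite{bell}. What we add is to absorb the outer phases in the same way and to use the reversal, which together make all the pulses identical.

\begin{proof}
The groups $\mathcal T_1=h\cD h$ and $\mathcal T_2=J\mathcal T_1J$ consist of independent rotations $e^{i\theta\sigma_x}$ on the pairs, and independent phases on the blocks, of $\mathcal P_1$ and $\mathcal P_2$, respectively. Every $2\times2$ unitary is such a rotation between two diagonal unitaries. Hence $U=D_0X_1D_1\cdots X_dD_d$, with $D_k\in\cD$ and with $X_k$ alternately in the two groups.

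Each $D_k$ is the product of a diagonal unitary that is constant on the blocks of $\mathcal P_1$ and one that is constant on the blocks of $\mathcal P_2$. Indeed, going up the ladder, each level meets a block whose phase has not yet been chosen. Absorb these commuting factors into the neighboring $X_k$, leaving one factor at each end. This shows that an alternating product of $d+2$ copies of $\mathcal T_1$ and $\mathcal T_2$ equals $U(d)$.

Conjugation by $h$ turns $\mathcal T_1$ into $\cD$ and $\mathcal T_2$ into $G_d\cD G_d$. So $U(d)$ equals $\cS_{d+1}(G_d)$ or $G_d\,\cS_{d+1}(G_d)\,G_d$, and either case gives the first claim. Finally, $m$ pulses provide at most $(m+1)(d-1)+1$ parameters, which is less than $d^2$ for $m<d$.
\end{proof}

For one repeated mixer, this lowers the proved count from about $2d$ \cite{girouard} to within one of the minimum. The mixer $G_d$ is not the Fourier matrix, so the minimal number of Fourier gates for $d>3$ remains open.

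\end{document}
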